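# Floquet-driven polaritons beyond Kohn's theorem: Positivity forbids a superradiant phase transition at high frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodically driven Landau polaritons were recently shown to be stable above a threshold called the Krein frequency. That result requires linear equations of motion, and the accompanying gauge argument for nonlinear matter excludes only a constant classical cavity field. We prove stability to all orders for arbitrary lattice matter with bounded local energies, including interactions, disorder, nonparabolic bands and saturation, coupled gauge invariantly to a quantized mode. Above a size-independent drive frequency, the Floquet Hamiltonian differs from a nonnegative cycle average by a small *relative* error. In the thermodynamic limit, the photon energy density is then bounded by the initial excess energy, up to exponentially small terms and for exponentially long times. No spectral gap is assumed, and both static and oscillating cavity-induced condensates are excluded. For the linear Landau-polariton model we find the exact high-frequency stability threshold. At deep modulation it lies below the Krein frequency by a factor of at least 1.95. Finally, a condition on the drive frequency is indispensable: the gauge-invariant Dicke model has a parity-breaking superradiant phase when it is driven below the cavity frequency.

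## I. Introduction

In a superradiant phase transition (SRPT), matter in a cavity spontaneously builds up a photon number proportional to its size [1]. Gauge invariance rules this out in equilibrium for a uniform mode [2,3], in agreement with measurements on Dirac Landau polaritons [4]. Wu *et al.* [5] proposed that a rapidly modulated magnetic field lifts the prohibition.

Hughes [6] refuted that proposal. For a parabolic band, Kohn's theorem [7] leaves a quadratic Hamiltonian that is nonnegative at all times. Krein's theory [8,9] then gives stability for drive frequencies $\omega_p$ above a value $\omega_K$. For other bands, Ref. [6] shows that a constant classical cavity field can be gauged away.

Three questions remain. First, nonparabolicity, disorder and saturation destroy the linearity on which the stability proof rests. Reference [6] leaves open whether driving induces a transition in nonlinear or two-level matter, and defers the role of quantum fluctuations. Second, the order parameter of a driven system can oscillate with the drive, and an oscillating field cannot be gauged away. Third, $\omega_K$ is only an upper bound on the threshold.

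The theory of prethermalization [10–12] does not answer the first two questions. Its many-body theorems exclude unbounded photon operators. They also compare the Floquet Hamiltonian with the cycle average only up to an *additive* error of order $1/\omega_p$ per site. This leaves room for a condensate, especially in a gapless or nearly critical material. We show that positivity makes the error multiplicative.

We obtain four results.

1. *Stability for nonlinear matter.* Stability to all orders extends to any lattice material with bounded local energies, with a quantized cavity field and arbitrarily correlated initial states (Theorem 1).

2. *No static or oscillating condensate.* If the driven material does not radiate macroscopically by itself, the cavity cannot make it do so at high frequency (Sec. III D).

3. *Exact threshold.* For the model of Ref. [6], we replace $\omega_K$ by the exact threshold and bound it from both sides in closed form (Theorem 2). At the parameters used there, the guaranteed modulation depth rises from 28 to 50.

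4. *A transition at low frequency.* Below the cavity frequency, gauge-invariant two-level matter does become superradiant (Theorem 3).

Section II defines the models. Sections III–V prove the three theorems, Sec. VI discusses their scope, and Sec. VII concludes. Two lemmas are proved in the appendices.

## II. Models

We set $\hbar=1$ and $T=2\pi/\omega_p$. An overline denotes the average over one period.

### A. Kohn-mode model

The center of mass $(X,Y)$ of a parabolic electron gas and the cavity quadratures $(x_a,p_a)$ are governed by [6]

$$H_K=\tfrac12(\Pi_X^2+\Pi_Y^2)+\tfrac12\omega_d^2(X^2+Y^2)+\tfrac12\omega_{\rm cav}(x_a^2+p_a^2),\tag{1}$$

with $\Pi_X=p_X+wY/2-gx_a$ and $\Pi_Y=p_Y-wX/2$. Here $w=\omega_0(1+\varepsilon\cos\omega_pt)$ is the cyclotron frequency and $\omega_d$ is the confinement frequency. The plasma frequency is given by $\omega_P^2=g^2\omega_{\rm cav}>0$. The Faraday field is included.

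### B. General lattice matter

Consider $N$ sites, each with finitely many atomic levels or fermionic orbitals. The polarization $P=\sum_jP_j$ is a sum of on-site operators and includes the coupling constant. In the dipole gauge,

$$H(t)=H_m(t)+\frac N2(E^2+A^2),\qquad E=D-\frac PN,\qquad [D,A]=\frac{i\omega_{\rm cav}}N.\tag{2}$$

The operators $E$, $D$ and $A$ are the scaled electric field, displacement field and vector potential. The matter Hamiltonian $H_m(t)$ is $T$-periodic and piecewise continuous.

The unitary $e^{iPA/\omega_{\rm cav}}$ converts Eq. (2) into the Coulomb-gauge Hamiltonian with the full Peierls substitution, or into its analog for truncated atoms [13,14]. The photon operator of that gauge corresponds to $a=\sqrt{N/2\omega_{\rm cav}}\,(E+iA)$.

Fix a dipole scale $\mu$. A *term of size* $\ell$ is an operator $O_X$, even in the fermions, with two properties. It acts on a set $X$ of at most $\ell$ sites, and it connects only eigenstates of $P$ whose eigenvalues differ by at most $\mu\ell$. For a sum $O$ of such terms, let

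$$|O|=\max_j\sum_{X\ni j}\|O_X\|.$$

We assume that $H_m=\sum_{\ell\ge1}H_\ell$, where $H_\ell$ consists of terms of size $\ell$, and that

$$\sum_\ell e^{2\ell}|H_\ell(t)|\le\Lambda,\qquad \mu^2\le\Lambda,\qquad \omega_{\rm cav}\le\Lambda,\tag{3}$$

with $\Lambda$ independent of $N$ and $t$.

This class contains Dicke and multilevel ensembles. It also contains multiband tight-binding electrons with open boundaries, finite-range hopping, bounded disorder and screened interactions. A modulated orbital magnetic field and its Faraday field change only the phases of the hopping terms. For that drive, $\Lambda$ is independent of the modulation depth.

Equation (2) gives $\dot A=-\omega_{\rm cav}E$ and $\dot D=\omega_{\rm cav}A$. Thus $\langle E\rangle$ and $\langle A\rangle$ average to zero in every periodic state, and a Floquet condensate must be sought in their oscillating parts.

## III. Positivity and stability to all orders for nonlinear matter

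The idea is as follows. In a frame that follows the driven material without the cavity, the total Hamiltonian is nonnegative at each instant. The gradient of a nonnegative function is bounded by its square root. We show that every term of the Floquet–Magnus series beyond the average contains two such gradients, and is therefore bounded by the energy itself.

In this section we use units with $\Lambda=1$, except in the statement of the theorem. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

### A. Intensive variables and brackets

A *variable* of size $\ell$ is a Hermitian operator $F=O/N+\alpha E+\beta A$, where $O$ consists of terms of size $\ell$. Its weight is $|F|=|O|+|\alpha|+|\beta|$. If $\alpha=\beta=0$ we call $F$ a *density*, and its operator norm is at most $|F|$. Constants are densities of size 1.

For variables of sizes $\ell$ and $\ell'$, the bracket $\{F,G\}=-iN[F,G]$ is a density of size $\ell+\ell'$, and

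$$|\{F,G\}|\le2(\ell+\ell')|F||G|.\tag{4}$$

Indeed, two terms contribute only if they overlap, and a given site of their union lies in one of them. The field contributions are bounded using $\{E,A\}=\omega_{\rm cav}$ and $\|[P,O_X]\|\le\mu\ell\|O_X\|$. The latter is Bernstein's inequality for $s\mapsto e^{isP}O_Xe^{-isP}$, whose frequencies are at most $\mu\ell$.

We also use convergent sums of variables, and formal commutative polynomials in them. The bracket extends by the Leibniz rule. In a monomial, sizes add and weights multiply. We set

$$\|f\|_\kappa=\sum_{\text{monomials}}e^{\kappa\cdot\text{size}}\times\text{weight},$$

always for the decomposition in which $f$ is constructed. By Eq. (4), bracketing monomials of sizes $L$ and $L'$ costs a factor of at most $4LL'$. Hence

$$\|\{f,g\}\|_{\kappa-\delta}\le\frac2\delta\|f\|_\kappa\|g\|_1\qquad(0<\delta\le\kappa\le\tfrac12).\tag{5}$$

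Each quantum state defines a *point*, at which a polynomial is evaluated by replacing every variable by its expectation value. A point is *admissible* if $|E|,|A|\le B$, where $B\ge2$ is an absolute constant chosen below. At admissible points, a polynomial of degree $d$ satisfies $|f|\le B^d\|f\|_0$.

### B. The Floquet frame and instantaneous positivity

The first lemma concerns the material alone. It adapts the construction of Abanin *et al.* [12] and is proved in Appendix A.

**Lemma 1 (Floquet frame).** *Let $n=\lfloor1/(96T)\rfloor\ge1$. There is a $T$-periodic matter unitary $K(t)$, with $K(0)=1$, such that*

$$K^\dagger H_mK-iK^\dagger\dot K=H_*+R(t),\qquad \|H_*/N\|_1\le2,\qquad\|R/N\|_1\le2^{1-n}.$$

*The field $E_t=K^\dagger(t)EK(t)$ differs from $E$ by a density, and $\|E_t\|_1+\|\partial_tE_t\|_{1/2}\le C$.*

Here $H_*$ is the effective Hamiltonian of the driven material without the cavity. Let $\mathcal E_0$ be its lowest eigenvalue, and put $u=(H_*-\mathcal E_0)/N$ and $r_t=R(t)/N$. In the new frame, the Hamiltonian per site is $h_t+r_t$ up to a constant, where

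$$h_t=u+\tfrac12E_t^2+\tfrac12A^2\ \ge\ 0.\tag{6}$$

The last two terms are the physical photon energy per site at time $t$.

Let $\zeta=1+E^2+A^2$. Since $u$ and $E_t-E$ are bounded, there is an absolute $C_1\ge1$ such that, at all points,

$$\zeta\le C_1(1+\bar h),\qquad \bar h\le C_1\zeta.\tag{7}$$

We fix $B^2=2C_1(6C_1+3)$.

### C. The nonlinear stability theorem

**Theorem 1 (Stability for nonlinear matter).** *There are absolute constants $C,c>0$ such that, for every model satisfying Eq. (3) and every $\omega_p\ge2C\Lambda$, the following hold.*

*(a) Let $h_F$ be the Floquet–Magnus series of the polynomial $h_t$, truncated at any order up to $c\omega_p/\Lambda$. At every point with $E^2+A^2\le2\Lambda$,*

$$|h_F-\bar h|\le\frac{C\Lambda}{\omega_p}\,\bar h.\tag{8}$$

*(b) Take any sequence of initial states with $\limsup_N\langle(\omega_{\rm cav}a^\dagger a/N)^p\rangle\le\Lambda^p$ for all integers $p\ge1$. Define their excess energy by*

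$$W=\limsup_{N\to\infty}\big\langle u+\tfrac12\overline{E_t^2}+\tfrac12A^2\big\rangle_{\rm initial}.$$

*Under the exact quantum evolution of Eq. (2), for $0\le t\le\Lambda^{-1}e^{c\omega_p/\Lambda}$,*

$$\limsup_{N\to\infty}\frac{\omega_{\rm cav}}{NT}\int_t^{t+T}\langle a^\dagger a\rangle\,dt'\le\Big(1+\frac{C\Lambda}{\omega_p}\Big)W+\Lambda e^{-c\omega_p/\Lambda}.\tag{9}$$

*Physical meaning.* An SRPT would amplify an arbitrarily weak seed into a finite photon density. Equation (9) says that the cavity receives essentially no more energy than the seed contained. Because it bounds $\langle a^\dagger a\rangle$, it also covers superpositions of opposite condensates, for which $\langle a\rangle=0$.

The passage from points to quantum states uses a second lemma, proved in Appendix B. Write $\langle f\rangle_t$ for the expectation of the symmetrically ordered polynomial in the Floquet frame. Define

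$$\dot f=\partial_tf+\{f,h_t+r_t\},\qquad Z(t)=\sup_p\limsup_N\langle\zeta^p\rangle_t^{1/p}.$$

**Lemma 2 (Thermodynamic limit).** *Assume $Z(0)<\infty$. Let $f$ be built from $u$, $A$ and the $E_s$ by finitely many sums, products, brackets and time integrals, in a way that does not depend on $N$. Then:*

*(i) $d\langle f\rangle_t/dt=\langle\dot f\rangle_t+O(1/N)$, and all these expectations are bounded on bounded time intervals.*

*(ii) $Z(t')\le e^{C(t'-t)}Z(t)$ for $t'\ge t$.*

*(iii) If $Z(t)<B^2$ and $f\ge0$ at admissible points, then $\liminf_N\langle f\rangle_t\ge0$. Here $f$ may also contain $r_t$.*

*Proof of Theorem 1.* Steps 1 and 2 bound nested brackets by the energy. Step 3 constructs a nearly conserved quantity. Steps 4 and 5 apply it to the quantum dynamics. Pointwise inequalities refer to admissible points.

(1) *One bracket gives a square root.* Let $F$ have size $\ell$. The operator $e^{isNF}ue^{-isNF}$ is nonnegative for every real $s$. Its second derivative has the norm of $\{\{u,F\},F\}$, which is at most $C\ell^2|F|^2$ by Eq. (4). Taylor's theorem gives

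$$u+s\{u,F\}+Cs^2\ell^2|F|^2\ge0.$$

Optimizing over $s$ at a given point yields

$$|\{u,F\}|\le C\ell|F|\sqrt u.\tag{10}$$

This is Glaeser's inequality [15] applied to the passivity of a ground state [16]. It needs no gap.

Write

$$L_tf=\{f,h_t\}=\{f,u\}+E_t\{f,E_t\}+A\{f,A\}.$$

Apply Eq. (10) to each factor in the first term, and use $|E_t|,|A|\le\sqrt{2h_t}$ in the others. For $f$ of degree $d$,

$$|L_tf|\le CB^d\|f\|_{1/4}\sqrt{h_t}.\tag{11}$$

Each $L_t$ raises the degree by at most one. Using Eq. (5) $j$ times with $\delta=1/(4j)$ also gives

$$\|L_{t_j}\cdots L_{t_1}f\|_{1/4}\le(Cj)^j\|f\|_{1/2}.\tag{12}$$

(2) *Nested brackets contain two square roots.* For $m\ge1$, put $\mathcal B_m=L_{t_m}\cdots L_{t_1}h_{t_0}$ and $\Sigma=\sum_{i=0}^mh_{t_i}$. We claim that

$$|\mathcal B_m|\le(Cm)^m\,\Sigma.\tag{13}$$

The innermost bracket, with $s=t_0$ and $t=t_1$, is

$$\{h_s,h_t\}=E_t\{u,E_t\}-E_s\{u,E_s\}+E_sE_t\{E_s,E_t\}+\omega_{\rm cav}A(E_s-E_t).$$

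Each of its five terms is a product $ff'f''$ of three variables with $\|\cdot\|_{1/2}\le C$, where $f''$ may be constant. By Eqs. (6) and (10), the factors can be labeled so that $|f|,|f'|\le C\sqrt\Sigma$.

The Leibniz rule distributes the remaining $m-1$ operators among the three factors in $3^{m-1}$ ways. If $f$ receives $j\ge1$ of them, apply Eq. (11) to the last one and Eq. (12) to the rest. The result is at most $C(Cj)^j\sqrt\Sigma$. If $f$ receives none, it keeps its bound $C\sqrt\Sigma$. The same holds for $f'$, and Eq. (12) bounds the third factor. Multiplying these bounds proves Eq. (13).

(3) *A nearly conserved energy.* We use the explicit Magnus formula [17]. As a formal series in the number of factors $h$, the time-ordered exponential of $-\int_0^TL_t\,dt$ equals $\exp(T\{\Omega,\cdot\})$. Here $\Omega=\sum_m\Omega_m$, $\Omega_0=\bar h$, and

$$\Omega_m=\frac1T\int_{[0,T]^{m+1}}\phi_m\,\mathcal B_m\,dt_0\cdots dt_m,$$

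with universal functions $|\phi_m|\le1$.

For $0\le t\le T$, define

$$q_0=\bar h,\qquad q_j(t)=\Omega_j-\int_0^tL_sq_{j-1}(s)\,ds.$$

Then $q_j(T)$ is the part of $\exp(T\{\Omega,\cdot\})\Omega=\Omega$ that has $j+1$ factors. Thus $q_j(T)=q_j(0)$, and $q_j$ extends periodically.

Unwinding the recursion writes $q_j$ in the same integral form as $\Omega_j$, with a coefficient of modulus at most $j+1$. For $j\ge1$, Eqs. (12) and (13) give

$$|q_j|\le(j+1)^2(CjT)^j\,\bar h,\qquad \|q_j\|_{1/4}\le(j+1)(CjT)^j.\tag{14}$$

Choose $n'=\lfloor c/T\rfloor$ with $c$ so small that $CBn'T\le1/4$. Then $\sum_{j=1}^{n'}|q_j|\le CT\bar h$. At $t=0$ this proves part (a).

For $q=\sum_{j\le n'}q_j$, the time derivative telescopes to $\dot q=L_tq_{n'}+\{q,r_t\}$. Equations (5) and (14), with Lemma 1, now yield

$$|q-\bar h|\le CT\bar h,\qquad|\dot q|\le\eta:=Ce^{-c/T}.\tag{15}$$

We take $T$ small enough that $CT\le1/3$.

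(4) *The field stays admissible.* Initially $Z(0)\le3$. Suppose that $Z<B^2$ on $[0,t_1]$ and that $\eta t_1\le1$. By Eq. (15), the polynomial $f=[q+\eta(t_1-t)]^p$ satisfies $\dot f\le0$ on this interval. Lemma 2 and dominated convergence give $\langle f\rangle_{t_1}\le\langle f\rangle_0+o(1)$. Using Eq. (15) again,

$$(1-CT)^p\langle\bar h^p\rangle_{t_1}\le\big\langle[(1+CT)\bar h+\eta t_1]^p\big\rangle_0+o(1).\tag{16}$$

With Eq. (7), this implies $\limsup_N\langle\bar h^p\rangle_{t_1}\le(6C_1+2)^p$ for every $p$. Therefore $Z(t_1)\le B^2/2$.

By Lemma 2(ii), the condition $Z<B^2$ persists for a further interval of fixed length. By induction, it and Eq. (16) hold whenever $\eta t_1\le1$. The case $p=1$ reads

$$\limsup_N\langle\bar h\rangle_t\le(1+CT)W+C\eta t.\tag{17}$$

(5) *The photon number.* Let $y(s,t)=\langle h_s\rangle_t\ge0$. Equation (13) with $m=1$ and Lemma 2 give

$$\partial_ty(s,t)\le C[y(s,t)+y(t,t)+\eta]+o(1).$$

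Integrate in the second argument from $t$ to $s$, and then average over $s\in[t,t+T]$. For $\mathcal Y=T^{-1}\int_t^{t+T}y(s,s)\,ds$, we obtain

$$\mathcal Y\le\langle\bar h\rangle_t+C\int_t^{t+T}\langle\bar h\rangle_{t'}\,dt'+CT\mathcal Y+CT\eta+o(1).$$

By Eq. (6), $\mathcal Y$ bounds the averaged photon energy per site. Insert Eq. (17) and restrict $t$ to $t\le\eta^{-1/2}$. After decreasing $c$, this is Eq. (9). ∎

### D. No static or oscillating condensate

The density $\delta p_t=E-E_t=(K^\dagger PK-P)/N$ describes how the polarization of the material oscillates without the cavity. Call the material *dark* if $H_*$ has ground states $|G\rangle$ with $\overline{\langle G|\delta p_t^2|G\rangle}\to0$.

Suppose that $H_m(t)$ has a parity symmetry that reverses $P$, such as inversion about the flux axis. The frame $K$ inherits this symmetry, so $\delta p_t$ is odd. The material is then dark unless it already has parity-odd long-range order without the cavity.

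For a dark material, the point defined by $|G\rangle$ and $E=A=0$ has $\bar h\to0$. Equation (8) gives $\bar h/2\le h_F\le3\bar h/2$. Every minimizer of $h_F$ in the stated field range therefore has $\overline{E_t^2}+A^2\to0$. This excludes first-order as well as continuous transitions.

The normal state is $e^{-iPA/\omega_{\rm cav}}|G\rangle|0\rangle$, where $|0\rangle$ is the ground state of $D^2+A^2$. It contains no photons. Since $A=O(N^{-1/2})$ in this state, the exponential changes densities negligibly, and $W=0$. Equation (9) keeps this state, and every state with small $W$, close to the photon vacuum in energy per site.

## IV. Exact threshold for Landau polaritons

Write Eq. (1) as $\tfrac12x^{\rm T}\mathcal H(t)x$. A linear system is *strongly stable* if it, and all nearby periodic Hamiltonian systems, have only bounded solutions. Reference [6] proves this property for

$$\omega_p>\omega_K=2\min_S\overline{\lambda_{\max}(S^{\rm T}\mathcal HS)},$$

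where $S$ runs over constant symplectic matrices.

We use Krein's central-zone theorem [8,9] in its full form. Let $\mathcal H\succeq0$ be periodic with $\bar{\mathcal H}\succ0$, and let $J$ be the symplectic unit. Let $s_1$ be the least $s>0$ for which $dx/d\tau=sJ\mathcal H(\tau)x$ has a nonzero antiperiodic solution. Then the system is strongly stable for $0<s<s_1$, and it is not strongly stable at $s_1$. In our case $\tau=\omega_pt$ and $s=1/\omega_p$.

Let $\mathsf J$ be the symmetric matrix indexed by $k=1,3,5,\dots$ whose only nonzero entries are

$$\mathsf J_{k,k+2}=\mathsf J_{k+2,k}=b_k=\frac{k+1}{k(k+2)}.$$

For $\nu>\omega_{\rm cav}$, define

$$\mathsf m(\nu)=\begin{pmatrix}\dfrac{\omega_d^2}\nu+\dfrac{\omega_P^2\nu}{\nu^2-\omega_{\rm cav}^2}&\omega_0\\ \omega_0&\dfrac{\omega_d^2}\nu\end{pmatrix},\qquad \mathsf M(\nu)=\bigoplus_k\frac{\mathsf m(k\nu)}k+\frac{\varepsilon\omega_0}2\,\mathsf J\otimes\sigma_x.$$

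Let $\omega_+$ be the upper polariton frequency without modulation.

**Theorem 2 (Exact threshold).** *Let $\varepsilon>0$. The equation $\lambda_{\max}\mathsf M(\nu)=\nu$ has a unique root $\nu_*>\omega_{\rm cav}$. The model (1) is strongly stable for every $\omega_p>\omega_*:=2\nu_*$, and is not strongly stable at $\omega_*$. Moreover,*

$$\max(2\omega_+,\gamma\varepsilon\omega_0)\le\omega_*\le2\omega_++\gamma\varepsilon\omega_0,\qquad0.718<\gamma=\|\mathsf J\|<0.722,\tag{18}$$

*whereas $\omega_K\ge\max(\omega_*,\sqrt2\,\varepsilon\omega_0)$.*

Thus $\omega_K/\omega_*>1.95$ at large depth. The parameters of Ref. [6] are $\omega_{\rm cav}=\omega_P=\omega_0$, $\omega_d=0$ and $\omega_p=40\,\omega_0$, for which $2\omega_+=(1+\sqrt5)\,\omega_0$. The Krein frequency guarantees stability up to $\varepsilon\approx28$ [6]. Equation (18) places the exact boundary between $\varepsilon=50.9$ and $55.8$.

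*Proof.* (1) *Antiperiodic solutions.* Hamilton's equations give

$$\ddot X=w\dot Y+\tfrac12\dot wY-\omega_d^2X-g\dot x_a,\qquad \ddot Y=-w\dot X-\tfrac12\dot wX-\omega_d^2Y,$$

$$\ddot x_a+\omega_{\rm cav}^2x_a=g\omega_{\rm cav}\dot X.$$

Expand in $e^{ik\nu t}$, with $k$ odd and $\nu=\omega_p/2>\omega_{\rm cav}$. The $k$th coefficient of $w\dot f+\tfrac12\dot wf$ is

$$i\nu\omega_0\big[kf_k+\tfrac\varepsilon2(k+1)f_{k+2}+\tfrac\varepsilon2(k-1)f_{k-2}\big].$$

The coupling between $k=1$ and $k=-1$ vanishes, so positive and negative harmonics separate. Eliminate $x_a$ and set $v_k=k(X_k,-iY_k)$. The equations for $k>0$ become $\mathsf M(\nu)v=\nu v$. Conversely, a square-summable eigenvector gives a weak, and hence smooth, antiperiodic solution.

The operator $\mathsf M(\nu)$ is compact, self-adjoint, continuous and nonincreasing in $\nu$. Its top eigenvalue diverges as $\nu\downarrow\omega_{\rm cav}$. Hence $\nu_*$ exists, is unique, and is the largest $\nu$ with an antiperiodic solution. For $\varepsilon>0$ we have $\bar{\mathcal H}\succ0$, so Krein's theorem applies.

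(2) *Bounds.* The undriven equations give $\lambda_{\max}\mathsf m(\omega_+)=\omega_+$. Restricting $\mathsf M$ to $k=1$ shows that $\nu_*\ge\omega_+$. It follows that $\mathsf m(k\nu_*)\preceq\omega_+$, which gives the upper bound in Eq. (18). For the other lower bound, test $\mathsf M$ on the top eigenvector of $\mathsf J$ tensored with $(1,1)$. The diagonal blocks contribute a nonnegative amount.

The first three rows and columns of $\mathsf J$ give $\gamma^2\ge b_1^2+b_3^2=116/225$. For positive $d_k$,

$$2b_k|z_kz_{k+2}|\le\frac{b_k^2}{d_{k+2}}|z_k|^2+d_{k+2}|z_{k+2}|^2.$$

Therefore $\gamma\le\sup_k(d_k+b_k^2/d_{k+2})$, with $d_1=0$. The choice $d_3=0.617$, $d_5=0.679$ and $d_k=0.69$ for $k\ge7$ makes this supremum smaller than $0.722$.

(3) *Comparison with $\omega_K$.* The inequality $\omega_K\ge\omega_*$ follows from the theorem of Ref. [6].

In any canonical coordinates, $\mathcal H$ dominates its kinetic part, which has rank two. Hence $2\lambda_{\max}\ge\|\Pi_X\|^2+\|\Pi_Y\|^2$, where the norms are the lengths of the coefficient vectors. With $\sigma^2=\varepsilon^2\omega_0^2/2$, the average of the right side is

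$$\big(\|\bar\Pi_X\|^2+\sigma^2\|X/2\|^2\big)+\big(\|\bar\Pi_Y\|^2+\sigma^2\|Y/2\|^2\big).$$

The forms $\bar\Pi_X$ and $X/2$ have a Poisson bracket of modulus $1/2$, so the product of their lengths is at least $1/2$. The first parenthesis is therefore at least $\sigma$, and so is the second. Thus $\omega_K\ge2\sigma$. ∎

## V. Slow driving: a transition in gauge-invariant Dicke matter

Theorem 1 requires the drive to be fast compared with the cavity as well as the matter. To show that this matters, take Eq. (2) with

$$H_m=\tfrac12(\beta\mu^2+\xi\omega_p\cos\omega_pt)\sum_j\sigma_j^z,\qquad P=\mu\sum_j\sigma_j^x.$$

The drive acts only on the matter, so the static gauge argument of Ref. [6] applies.

Sideband-induced superradiance is known from Raman schemes [18]. Huang and Tian [19] found it for a modulated qubit frequency within a rotating-wave approximation that discards the oscillating part of the $A^2$ term. Here we keep the full gauge-invariant coupling and all sidebands.

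Put $\theta=\xi\sin\omega_pt$. The unitary $K=\exp(-i\theta\sum_j\sigma^z_j/2)$ is an exact Floquet frame. For coherent product states and $N\to\infty$, the motion follows the classical Hamiltonian [20]

$$h_t=\tfrac12\beta\mu^2s_z+\tfrac12(D-\mu d)^2+\tfrac12A^2,\qquad d=s_x\cos\theta-s_y\sin\theta,\tag{19}$$

where $\mathbf s$ is the unit Bloch vector. With Bessel functions $J_n$, and sums over integers of both signs, define

$$\Gamma_n=\frac{n^2\omega_p^2}{n^2\omega_p^2-\omega_{\rm cav}^2},\qquad \alpha_x=\sum_{n\ \rm even}\Gamma_nJ_n(\xi)^2,\qquad \alpha_y=-\sum_{n\ \rm odd}\Gamma_nJ_n(\xi)^2.$$

**Theorem 3 (Low-frequency transition).** *Fix $\xi$, $\beta>0$ and $\omega_p>\omega_{\rm cav}/2$, with $2\omega_{\rm cav}/\omega_p$ not an integer. For all sufficiently small $\mu>0$, Eq. (19) has the following properties.*

*(a) If $\beta>2\alpha_y$, the normal state $\mathbf s=-\mathbf e_z$, $D=A=0$ is linearly stable.*

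*(b) If $\beta<2\alpha_y$, the normal state has a real Floquet multiplier greater than 1. There are two linearly stable $T$-periodic solutions with nonzero photon density, and parity exchanges them.*

*For $\omega_p>\omega_{\rm cav}$ only case (a) occurs. For $\omega_p<\omega_{\rm cav}$ and small $\xi\neq0$, both cases occur.*

*Proof.* (1) *Averaging.* Measure the fields in units of $\mu$. Then $\dot{\mathbf s}=O(\mu^2)$ and $\ddot D+\omega_{\rm cav}^2D=\omega_{\rm cav}^2d$. For frozen $\mathbf s$, the unique periodic response has Fourier coefficients $E^{(n)}=-\Gamma_nd^{(n)}$. Inserting it into the spin equation and averaging gives the flow of $\mu^2h_{\rm av}$, where

$$h_{\rm av}=\tfrac12\beta s_z+\tfrac12\sum_n\Gamma_n|d^{(n)}|^2=\tfrac12(\beta s_z+\alpha_xs_x^2-\alpha_ys_y^2).$$

Since $\Gamma_0=0$ and $\Gamma_n>0$ for $|n|\ge2$, we have $\alpha_x\ge0$. The south pole is a nondegenerate minimum in case (a) and a saddle in case (b). In case (b), up to a constant,

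$$h_{\rm av}=\tfrac12\alpha_y\Big(s_z+\frac{\beta}{2\alpha_y}\Big)^2+\tfrac12(\alpha_x+\alpha_y)s_x^2.$$

This has two nondegenerate minima, with $s_y=\pm\sqrt{1-\beta^2/4\alpha_y^2}$. Both have $E^{(1)}\ne0$, because $\alpha_y>0$ forces $J_1(\xi)\ne0$.

(2) *Exact periodic solutions.* The free-cavity multipliers $e^{\pm i\omega_{\rm cav}T}$ differ from $\pm1$. The implicit function theorem therefore solves the periodicity condition for the field in terms of $\mathbf s$. The remaining condition, divided by $\mu^2T$, is $\{\mathbf s,h_{\rm av}\}+O(\mu^2)=0$. Each nondegenerate critical point thus continues to an exact periodic solution.

(3) *Multipliers.* Two multipliers stay near $e^{\pm i\omega_{\rm cav}T}$. The other two are $1+\mu^2T\lambda_\pm+o(\mu^2)$, where $\lambda_\pm$ are the eigenvalues of the linearized averaged flow. At a saddle, one multiplier is real and exceeds 1. At a minimum, $\lambda_\pm$ are imaginary and nonzero. All four multipliers are then simple, and the symplectic symmetry $z\mapsto1/\bar z$ keeps each on the unit circle.

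For $\omega_p>\omega_{\rm cav}$, every $\Gamma_n$ is nonnegative, so $\alpha_y\le0$. For $\omega_p<\omega_{\rm cav}$, we have $\alpha_y=|\Gamma_1|\xi^2/2+O(\xi^4)>0$. ∎

Gauge invariance enters through $\Gamma_0=0$, which cancels the static cavity-mediated interaction. It leaves the signs of the sideband terms free. Since $\xi$ and $\mu$ can be arbitrarily small, the transition occurs even when $\omega_p$ far exceeds every matter scale. The condition on $\omega_{\rm cav}$ in Eq. (3) therefore cannot be dropped.

## VI. Discussion

*Frequency scale.* The constants in Theorem 1 have not been optimized, and $\Lambda$ is at least of the order of the bandwidth. The theorem is thus most relevant to narrow bands, quantum-dot arrays and atomic ensembles. It covers a continuum Kane band only after lattice regularization, with a threshold that depends on the cutoff. Theorem 2 has no cutoff and holds for all times, but it requires a parabolic band.

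*Times and limits.* Equation (9) takes $N\to\infty$ at fixed time, as is appropriate for a phase transition. It allows a subextensive number of dynamical Casimir photons. Some restriction on the time is to be expected, because generic interacting matter eventually heats [11].

*Effects left out.* We have not included cavity loss or magnetic coupling to the mode. With magnetic coupling, $H_m$ would depend on $A$, and the positivity in Eq. (6) could fail.

## VII. Conclusions

Stability to all orders does not depend on Kohn's theorem or on linearity. For gauge-invariant lattice matter, it follows from positivity in the Floquet frame of the material, which bounds every high-frequency correction by the averaged energy. Fast driving therefore cannot produce a cavity-induced condensate, static or oscillating, before exponentially long times. For parabolic Landau polaritons the exact threshold is given by Theorem 2. Below the cavity frequency, gauge invariance offers no such protection, and two-level matter can enter a superradiant phase whose field oscillates with the drive.

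## Appendix A: The Floquet frame

Norms of extensive operators here mean norms of the corresponding densities. In an $m$-fold bracket of variables with total size $L$, each bracket costs at most $2L$. Also, $L^me^{-\delta L}\le m!/\delta^m$. Summing the commutator series gives

$$\|e^{isS}Ge^{-isS}-G\|_{\kappa-\delta}\le2\vartheta\|G\|_\kappa\qquad(|s|\le1),\tag{A1}$$

provided that $\vartheta=2\|S\|_\kappa/\delta\le1/2$.

Start from $H^{(0)}=H_m$, and at step $j$ use $\kappa=2-j/n$ and $\delta=1/n$. Split $H^{(j)}=M_j+V_j(t)$ into its average and its oscillating part. We show by induction that

$$\|M_j\|\le2-2^{-j},\qquad\|V_j\|\le2^{1-j}.$$

Equation (3) gives the case $j=0$.

The operator $S_j=\int_0^tV_j$ is periodic, and $\vartheta_j\le2nT\sup_t\|V_j\|\le2^{1-j}/48$. Transforming with $e^{-iS_j}$ gives

$$H^{(j+1)}=e^{iS_j}(M_j+V_j)e^{-iS_j}-\int_0^1e^{isS_j}V_je^{-isS_j}\,ds.$$

By Eq. (A1),

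$$\|H^{(j+1)}-M_j\|\le2\vartheta_j(\|M_j\|+2\|V_j\|)\le2^{-1-j}.$$

Taking the average and the oscillating part closes the induction.

Set $K=e^{-iS_0}\cdots e^{-iS_{n-1}}$, $H_*=M_n$ and $R=V_n$. Since $\prod_j(1+2\vartheta_j)<2$, every variable satisfies $\|K^\dagger GK\|_1\le2\|G\|_2$. This bounds $E_t$. Finally,

$$\partial_tE_t=\{E_t,(K^\dagger H_mK-H_*-R)/N\},$$

which Eq. (5) does not cover directly but Eq. (4) does: summing over sizes gives $\|\{F,G\}\|_{1/2}\le2\|F\|_1\|G\|_1$ for variables. ∎

## Appendix B: The thermodynamic limit

That intensive operators become classical as $N\to\infty$ is a standard idea [20]. We need a version that makes no clustering assumption on the state.

*Parts (i) and (ii).* At fixed $N$ the system is an oscillator coupled linearly to bounded operators, so finite moments remain finite.

Exchanging two adjacent variables produces their bracket times $i/N$. Consider a product of bounded densities and at most $2p$ fields. Moving half of the fields to each side and applying the Cauchy–Schwarz inequality bounds its expectation by a constant times $\langle\zeta^p\rangle$. The Heisenberg equation therefore gives (i) whenever these moments are bounded.

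The polynomial $\dot\zeta$ is at most quadratic in the fields, with bounded coefficients. Hence $\pm\dot\zeta\le C\zeta$ as operators. For odd $p$, reorder the derivative of $\zeta^p$ into $p\,\zeta^{(p-1)/2}\dot\zeta\,\zeta^{(p-1)/2}$. This gives

$$\frac d{dt}\langle\zeta^p\rangle\le\Big(Cp+\frac{C_p}N\Big)\langle\zeta^p\rangle.$$

Gronwall's inequality bounds all moments and proves (ii).

*Part (iii).* By Lemma 1, $E_s$ is Lipschitz in $s$, uniformly in $N$. Replacing it by its values on a fine time grid changes $f$, and its expectation, by an arbitrarily small amount. We may therefore assume that $f$ is a fixed polynomial in finitely many variables, including $E$ and $A$.

Along a subsequence realizing the lower limit, extract a further subsequence on which all joint moments converge. The limit does not depend on operator ordering and is nonnegative on squares. The moments of each variable grow at most geometrically. By the spectral theorem, the limit is integration against a compactly supported probability measure $\pi$. On its support, $\zeta\le Z(t)<B^2$.

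Let $z$ lie in this support. By the Weierstrass theorem, there is a real polynomial $\varphi$ such that the normalized measure $\varphi^2\pi$ has its mean arbitrarily close to $z$. If $\rho_N$ is the state at time $t$, the normalized states $\varphi\rho_N\varphi$ define points that converge to this mean. These points are admissible for large $N$, so $f\ge0$ there.

By continuity $f(z)\ge0$, and hence $\int f\,d\pi\ge0$. ∎

## References

[1] K. Hepp and E. H. Lieb, Ann. Phys. (N.Y.) **76**, 360 (1973).

[2] K. Rzążewski, K. Wódkiewicz, and W. Żakowicz, Phys. Rev. Lett. **35**, 432 (1975).

[3] G. M. Andolina *et al.*, Phys. Rev. B **100**, 121109 (2019); Eur. Phys. J. Plus **137**, 1348 (2022).

[4] E. Jöchl *et al.*, arXiv:2605.27319.

[5] W.-H. Wu, F. Tay, M. Che, A. Baydin, J. Kono, and D. Hagenmüller, arXiv:2604.08635.

[6] S. Hughes, *Dynamical Casimir emission from Floquet-driven Landau polaritons: Gauge invariance forbids a superradiant phase transition*, arXiv:2611.14339.

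[7] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[8] M. G. Krein, in *In Memory of A. A. Andronov* (Moscow, 1955), p. 413; Amer. Math. Soc. Transl. (2) **120**, 1 (1983).

[9] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

[10] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[11] T. Mori, T. Kuwahara, and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).

[12] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[13] O. Di Stefano *et al.*, Nat. Phys. **15**, 803 (2019).

[14] O. Dmytruk and M. Schirò, Phys. Rev. B **103**, 075131 (2021).

[15] G. Glaeser, Ann. Inst. Fourier **13**(2), 203 (1963).

[16] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[17] I. Białynicki-Birula, B. Mielnik, and J. Plebański, Ann. Phys. (N.Y.) **51**, 187 (1969).

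[18] F. Dimer, B. Estienne, A. S. Parkins, and H. J. Carmichael, Phys. Rev. A **75**, 013804 (2007).

[19] J.-F. Huang and L. Tian, arXiv:2208.12524.

[20] K. Hepp and E. H. Lieb, Helv. Phys. Acta **46**, 573 (1973).
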